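\documentclass[11pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\bA{{\mathbb A}}
\def\DD{{\mathbb D}}
\def\kk{{\mathbf k}}
\def\mc{\mathcal}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\gr{\mathrm{gr}}
\def\cross{\mathrm{cr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Periodic flags and tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haiden identified the skein category of $\ZZ$-graded Legendrian tangles with a convolution category of flagged chain complexes over a finite field, and asked for a $\ZZ/2$-graded version.
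We construct the convolution category for every period $m$, even or odd, and prove the equivalence.
For $m=2$ and $m=1$ one obtains the limits at $a^{-1}=0$ of the HOMFLY-PT and Kauffman categories.
We then recover these two-parameter categories in full from the same flags, by showing that the mirror image of tangles is Verdier duality.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Iwahori--Hecke algebra of type $A$ is both a skein algebra of braids and a convolution algebra of flags.
Haiden~\cite[Theorem 1.3]{haiden} extended this to an equivalence of monoidal categories, with $\ZZ$-graded Legendrian tangles in place of braids and chain complexes in place of vector spaces.
He asked for a $\ZZ/2$-graded version, where the skein relations specialize those of the HOMFLY-PT polynomial.
The obstacle is that his convolution weights are products over all negative degrees, which diverge for periodic complexes.

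We solve this problem for every period.
We also remove the specialization, and describe the two-parameter HOMFLY-PT and Kauffman categories of Turaev~\cite{turaev} in terms of flags on complexes of period two and one.

\subsection*{Prelude: flags stable under a square-zero matrix}

Let $d$ be an endomorphism of $\FF_q^n$ with $d^2=0$.
Let $T_i$ send a complete flag $M_\bullet$ of $d$-stable subspaces to the sum of those such flags which differ from it exactly at $M_i$.
There are $q$ of them if $d$ vanishes on $M_{i+1}/M_{i-1}$, and none otherwise.
Hence
\[
T_i(T_i+1)(T_i-q)=0.
\]
This is the cubic relation of the Birman--Murakami--Wenzl algebra with its third eigenvalue set to zero.
Our first theorem turns this observation into an equivalence of categories.
The second restores the third eigenvalue, by adding to $T_i$ a multiple of $j_*j^*$, where $j$ is the inclusion of the open set on which $T_i$ has no terms.

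\subsection*{The monoidal category $\mc H_m$}

Fix $m\geq0$, with $\ZZ/0=\ZZ$, and a finite field $\kk=\FF_q$.
Let $R$ be a commutative ring with a unit $v$ such that $v^2=q$ and $z:=v-v^{-1}$ is a unit, for example $\mathbb Q(\sqrt q)$.
A \emph{complex} is a finite-dimensional $\ZZ/m$-graded $\kk$-vector space $M$ with a differential of degree one.
Its cohomology is $HM$, and $h(M,N)$ denotes the dimension of the space of chain maps $M\to N$.

\begin{itemize}
\item \textbf{Objects:} Words $X=(x_1,\dots,x_n)$ in $\ZZ/m$, with concatenation as monoidal product.
A \emph{complex of type $X$} is a complex with a flag of subcomplexes $0=M_0\subset\dots\subset M_n=M$ such that $M_i/M_{i-1}$ is one-dimensional of degree $x_i$.

\item \textbf{Morphisms:} $\Hom_{\mc H_m}(X,Y)$ is the free $R$-module on isomorphism classes of triples $(M,f,N)$, where $M$ has type $X$, $N$ has type $Y$, and $f:HM\to HN$ is a graded isomorphism.

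\item \textbf{Composition:} With $b$ running over isomorphisms $N\to N'$ of flagged complexes,
\begin{equation}\label{comp}
(N',g,L)\circ(M,f,N):=\sum_b(M,\,g\circ Hb\circ f,\,L).
\end{equation}

\item \textbf{Monoidal product of morphisms:}
\begin{equation}\label{tensor}
(M',f',N')\otimes(M'',f'',N''):=v^{-h(M'',M')-h(N'',N')}\sum_{\xi}(M_\xi,f_\xi,N_\xi).
\end{equation}
Here $\xi$ runs over maps $HM''\to HM'$ of degree one.
The complex $M_\xi\supset M'$ is the extension of $M''$ by $M'$ with connecting map $\xi$, and $N_\xi\supset N'$ is the extension of $N''$ by $N'$ with connecting map $f'\xi f''^{-1}$.
The map $f_\xi$ comes from any chain map $M_\xi\to N_\xi$ which sends $M'$ into $N'$ and induces $f'$ and $f''$.
\end{itemize}

A \emph{lax braiding} is a natural transformation $c_{X,Y}:X\otimes Y\to Y\otimes X$ satisfying the unit and hexagon axioms. It need not be invertible.

\begin{prop}\label{prop_H}
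$\mc H_m$ is a monoidal category with a lax braiding.
For $m=0$ and $R=\mathbb Q(\sqrt q)$ it is isomorphic to the scalar extension of the category $\mc H$ of \cite{haiden}.
\end{prop}

\subsection*{The monoidal category $\mc S_m$}

A $\ZZ/m$-grading of a Legendrian tangle labels the strands of its front so that, at a cusp, the lower label exceeds the upper one by one.
We read words from bottom to top.
Every generic front is built from crossings and cusps
\[
\sigma:(x,y)\to(y,x),\qquad \rho:\emptyset\to(x+1,x),\qquad \lambda:(x+1,x)\to\emptyset .
\]
A subscript $i$ means that the crossing or cusp occupies positions $i,i+1$.
Legendrian isotopy is generated by planar isotopy and the following moves~\cite{swiatkowski}:
\begin{gather}
\lambda_1\sigma_2\rho_1=1=\lambda_2\sigma_1\rho_2,\tag{R1}\label{R1}\\
\sigma_1\sigma_2\rho_1=\rho_2,\quad \sigma_2\sigma_1\rho_2=\rho_1,\quad
\lambda_1\sigma_2\sigma_1=\lambda_2,\quad \lambda_2\sigma_1\sigma_2=\lambda_1,\tag{R2}\label{R2}\\
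\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2.\tag{R3}\label{R3}
\end{gather}
The last two say that $\sigma$ extends to a lax braiding.
Let $\mc S_m$ be the $\ZZ[z^{\pm1}]$-linear monoidal category of $\ZZ/m$-graded Legendrian tangles modulo
\begin{gather}
\sigma^2=1+\delta_{x,y}\,z\sigma-\delta_{x,y+1}\,z\rho\lambda\qquad\text{on }(x,y),\tag{S1}\label{S1}\\
\lambda\rho=z^{-1},\tag{S2}\label{S2}\\
\lambda_1\rho_2=0=\lambda_2\rho_1.\tag{S3}\label{S3}
\end{gather}
The equivalent cusp form of \eqref{S1} is \eqref{cusp} below.
For even $m$, the generators $v^{(-1)^{x-y}}\sigma$, $z\lambda$, $(vz)^{-1}\rho$ turn these relations into those of \cite{haiden}.
For $m=1$ the endomorphism algebras are the Legendrian BMW algebras of Murray--Rutherford~\cite{mr}.

\subsection*{Main results}

Let $\kk_x$ be a line in degree $x$, and $P_x$ the acyclic complex $\kk_x\to\kk_{x+1}$, which has type $(x+1,x)$.

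\begin{theorem}\label{thm_periodic}
For every $m\geq0$ there is an equivalence of lax braided monoidal categories $\Phi:\mc S_m\otimes R\to\mc H_m$, equal to the identity on objects, with
\begin{gather*}
\Phi(\rho)=(0,0,P_x),\qquad \Phi(\lambda)=z^{-1}|\Aut P_x|^{-1}(P_x,0,0),\\
\Phi(\sigma)=v^{-\delta_{x,y}}(q-1)^{-2}(\kk_x\oplus\kk_y,\ \mathrm{swap},\ \kk_y\oplus\kk_x).
\end{gather*}
\end{theorem}

The case $m=0$ is Haiden's theorem, and $m=2$ answers his question.

For the second theorem let $m\in\{1,2\}$, treat $v$ as a variable, and put $\bA:=\ZZ[v^{\pm1},z^{-1}]$.
Consider framed smooth tangles, unoriented if $m=1$ and oriented if $m=2$, with labels in $\ZZ/2$ recording orientations.
Let $s$ be the crossing underlying $\sigma$, and $\bar s$ the opposite crossing.
Let $\mc K_m$ be the $\bA[a^{\pm1}]$-linear category of such tangles modulo
\begin{equation}\label{K}
s-\bar s=z(\delta_{x,y}-\delta_{x,y+1}{\cup}{\cap}),\qquad \text{positive curl}=a,\qquad \text{unknot}=\frac{a-a^{-1}}{z}+\delta_{m,1}.
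\end{equation}
Thus $\mc K_2$ is the HOMFLY-PT category and $\mc K_1$ is the Kauffman category.

A \emph{ruling} of a word $X$ is a partition $p$ of its positions into pairs $\{i<j\}$ with $x_i=x_j+1$.
Let $\mc N_X$ be the variety of acyclic, strictly upper triangular differentials on $\bigoplus_i\kk_{x_i}$.
The group $B_X$ of graded upper triangular automorphisms has one orbit $O_p$ on it for each ruling.
In the Grothendieck group of $B_X$-equivariant $\ell$-adic Weil sheaves on $\mc N_X$, let $v$ act as the Tate twist $(-\frac12)$.
Let $G(X)$ be the $\ZZ[v^{\pm1}]$-span of the classes
\[
\phi_p:=v^{-\dim O_p}\,[\text{constant sheaf on $O_p$, extended by zero}].
\]
Put $E(X):=\Hom_{\ZZ[v^{\pm1}]}(G(X),\bA)$, with dual basis $e_p$.

This module is the generic form of $\Hom_{\mc H_m}(\emptyset,X)$.
The convolution operators $\sigma_i,\rho_i,\lambda_i$ act on it by the formulas of Lemma~\ref{lem_action}.
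We will see that Verdier duality preserves $G(X)$, so its transpose is an involution of $E(X)$, antilinear for $v\mapsto v^{-1}$.
Let $\bar g$ denote the conjugate of an operator $g$ by this involution, and set
\begin{equation}\label{cap}
\cap_i:=a\,\lambda_i+\lambda_i(\bar\sigma_i+\delta_{m,1}z)+a^{-1}\bar\lambda_i .
\end{equation}
Define $\mc H_m(a)$ as follows, where $X^*:=(x_n+1,\dots,x_1+1)$.
\begin{itemize}
\item \textbf{Objects and morphisms:} Objects are words, and $\Hom(X,Y):=E(YX^*)[a^{\pm1}]$.
\item \textbf{Monoidal product:} $e_p\otimes e_{p'}$ is the basis vector of the ruling obtained by inserting $p'$ into $p$ between $Y$ and $X^*$. On complexes this is direct sum.
\item \textbf{Composition:} Place two rulings side by side to get a basis vector of $E(ZY^*YX^*)$. Then remove $Y^*Y$, from the middle outwards, with the operators \eqref{cap}.
\end{itemize}

\begin{theorem}\label{thm_two}
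For $m=1,2$ these rules define a monoidal category, and $\mc K_m\cong\mc H_m(a)$.
Under the resulting identification $\Hom_{\mc K_m}(\emptyset,X)=E(X)[a^{\pm1}]$, mirror image is the transpose of Verdier duality combined with $a\mapsto a^{-1}$.
Cups act by $\rho_i$, caps by \eqref{cap}, and crossings by
\begin{equation}\label{crossing}
s_i=\sigma_i-\delta_{x_i,x_{i+1}+1}\,a^{-1}z\,\rho_i\bar\lambda_i .
\end{equation}
\end{theorem}

Let $j$ be the inclusion of the open set $d_{i,i+1}\neq0$ of $\mc N_X$.
The transposes of $\rho_i$, $z\lambda_i$ and $-z\bar\lambda_i$ are $j^*$, $j_!$ and $j_*$.
So the second term of \eqref{crossing} is the term $a^{-1}j_*j^*$ from the prelude.
Theorem~\ref{thm_two} concerns Grothendieck groups, and we do not lift it to derived categories.
Its proof uses the known ranks of the morphism spaces of $\mc K_m$.

The closest later work to \cite{haiden} is that of Gorsky--Haiden~\cite{gh}.
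They express ruling polynomials of tangles of even period by counting in Calabi--Yau categories.
They also announce that an even-periodic variant of the theorem of \cite{haiden} can be formulated, leaving details to future work.
Point counts for ruling polynomials of tangles appear in Su~\cite{su}.
Rutherford~\cite{rutherford} showed that the ruling polynomials of links for $m=2,1$ are the HOMFLY-PT and Kauffman polynomials at $a^{-1}=0$.
For braid closures, a different sheaf-theoretic description of the full HOMFLY-PT polynomial is due to Webster--Williamson~\cite{ww}.

\subsection*{Outline}

Section~\ref{sec_H} proves Proposition~\ref{prop_H}.
Section~\ref{sec_S} gives spanning sets for the morphism spaces of $\mc S_m$.
The two theorems are proved in Sections~\ref{sec_Phi} and~\ref{sec_two}.

\section{The category $\mc H_m$}\label{sec_H}

We embed $\mc H_m$ in a category of functors whose monoidal product is a colimit, so that no infinite product occurs.
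This is a derived and twisted version of the Hall monoidal categories of Joyal--Street~\cite{js}, Dyckerhoff~\cite{dyckerhoff} and Walde~\cite{walde}.
The twist keeps track of acyclic summands, in the spirit of Bridgeland~\cite{bridgeland}.

\subsection{Filtered complexes}

Every complex is the direct sum of its cohomology and copies of the $P_x$.
Hence a graded map $HA\to HB$ comes from a chain map, unique up to homotopy.
We have
\begin{equation}\label{hP}
h(P_x,B)=\dim B^x,\qquad h(B,P_x)=\dim B^{x+1}.
\end{equation}
Put $(A,B):=\sum_x\dim A^x\dim B^x$. Checking on direct summands gives
\begin{equation}\label{sym}
h(A,B)+h(B,A)=(A,B)+(HA,HB).
\end{equation}

An extension of $B$ by $A$ is given by a map $u:B\to A$ of degree one with $du+ud=0$, up to maps $dw-wd$.
It is therefore classified by its connecting map $HB\to HA$, which is arbitrary, and it has $q^{h(B,A)}$ automorphisms.
Likewise, chain maps between the ends of two extensions extend to the middle terms if they commute with the connecting maps.
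So the terms of \eqref{tensor} exist.

An \emph{$n$-filtered complex} is a chain of subcomplexes $0=M_0\subseteq\dots\subseteq M_n=M$.
We write $\gr_i=M_i/M_{i-1}$.
The next lemma is Barannikov's normal form~\cite{barannikov}, valid over any field.

\begin{lemma}\label{lem_normal}
A filtered complex has a homogeneous basis, adapted to the filtration, which consists of pairs $b,db$ and of unpaired cycles.
Acyclic complexes of type $X$ are classified by the rulings of $X$.
\end{lemma}

\begin{proof}
Refine the filtration to a complete flag of subcomplexes, and suppose the basis of $M_{j-1}$ is found.
Take a homogeneous $b\in M_j\setminus M_{j-1}$.
After changing $b$ by an element of $M_{j-1}$, the cycle $db$ is a combination of unpaired basis vectors.
If it is nonzero, let it replace the highest one that occurs.
Now adjoin $b$.
For a complete flag the pairs of positions are invariants, since the rank of $d$ on $M_l/M_k$ counts the pairs contained in $\{k+1,\dots,l\}$.
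\end{proof}

An \emph{equivalence} of filtered complexes is a filtered chain map which is a quasi-isomorphism on every $\gr_i$.
Call $M$ \emph{minimal} if $d=0$ on every $\gr_i$.
By the lemma, $M$ is the direct sum of a minimal $M^{\min}$ and copies of the $P_x$, each lying in a single filtration step.
An equivalence $M\to N$ induces an isomorphism $M^{\min}\to N^{\min}$.
It thus has a \emph{quasi-inverse}: an equivalence $N\to M$ inducing the inverse maps on $H$ and on every $H\gr_i$.

\subsection{The Hall product}

Let $\mc R$ be the category of functors from the groupoid of finite-dimensional $\ZZ/m$-graded $\kk$-vector spaces to $R$-modules.
For a filtered complex put
\[
\beta(M):=\sum_{i<j}h(\gr_j,\gr_i).
\]
Given $F_1,\dots,F_n\in\mc R$, let $(F_1\otimes\dots\otimes F_n)(W)$ be generated by symbols $[M,\theta;u_1,\dots,u_n]$.
Here $M$ is $n$-filtered, $\theta:HM\to W$ is an isomorphism, and $u_i\in F_i(H\gr_i)$.
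The relations are multilinearity in the $u_i$ and
\begin{equation}\label{rel}
[M,\theta\circ Hf;u]=v^{\beta(M)-\beta(N)}[N,\theta;f_*u]\qquad\text{for every equivalence }f:M\to N.
\end{equation}
Thus the symbols $\langle M,\theta;u\rangle:=v^{-\beta(M)}[M,\theta;u]$ are invariant under equivalences.
We often omit $\theta$.
For $n=1$ we recover $F_1$.
For $n=0$ we get the functor which is $R$ at $W=0$ and zero elsewhere.

Fix a block $i,\dots,j$ of indices, possibly empty ($j=i-1$).
Let $K:=M_j/M_{i-1}$ with its induced filtration, and let $\widehat M$ be $M$ with the block replaced by a single step.
Define
\[
\alpha[M;u_1,\dots,u_n]:=[\widehat M;u_1,\dots,u_{i-1},[K,1;u_i,\dots,u_j],u_{j+1},\dots,u_n].
\]

\begin{lemma}
The map $\alpha$ is a well-defined isomorphism
\[
F_1\otimes\dots\otimes F_n\to F_1\otimes\dots\otimes(F_i\otimes\dots\otimes F_j)\otimes\dots\otimes F_n.
\]
These maps make $\mc R$ a monoidal category.
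\end{lemma}

\begin{proof}
In invariant symbols, $\alpha$ acquires the factor $v^{-\kappa(M)}$, where $\kappa(M)=\beta(M)-\beta(\widehat M)-\beta(K)$.
By \eqref{hP}, adding a copy of $P_x$ in one step does not change $\kappa$.
Hence $\kappa(M)=\kappa(M^{\min})$ is invariant under equivalences.
So $\alpha$ is well defined, and we may drop the factor when proving bijectivity.

The target is generated by symbols $\langle N;\dots,\langle K,\eta;u_i,\dots,u_j\rangle,\dots\rangle$ with $\eta:HK\cong H\gr_iN$.
Besides multilinearity, the relations come from equivalences of $N$ and of $K$.
We need two facts.

\emph{(i) Given $N,K,\eta$, there are an $M$ with block $K$ and an equivalence $\widehat M\to N$ inducing $\eta$.}
Write the underlying complex of $K$ as $HK\oplus Q$ with $Q$ acyclic.
Take $\widehat M=N^{\min}\oplus Q$, with $Q$ in step $i$, and identify this step with $K$ using $\eta$.

\emph{(ii) Let $f:\widehat M\to\widehat{M'}$ and $g:K\to K'$ be equivalences with $Hg=H\gr_if$.
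Then there is an equivalence $M\to M'$ which induces $g$ on the block, and the same maps as $f$ on $HM$ and on the other graded pieces.}
Write $g-\gr_if=dw+wd$.
Lift $w$ to a homogeneous map $\tilde w:M\to M'_j$ vanishing on $M_{i-1}$.
Then $f+d\tilde w+\tilde wd$ is the required equivalence.

By (i), each generator of the target is the image of a generator of the source.
By (ii) and the existence of quasi-inverses, this preimage is independent of the choice in (i) and respects both kinds of relations.
This constructs $\alpha^{-1}$.

Finally, contracting several disjoint or nested blocks gives the same symbol in any order.
The associativity and unit isomorphisms defined by $\alpha$ are therefore coherent.
\end{proof}

\subsection{The braiding}

As in \cite{js}, we sum over complements.
For a $2$-filtered complex $A\subseteq M$ with $B:=M/A$, put
\[
c\,[A\subseteq M;u_1,u_2]:=v^{-(A,B)}\sum_{C}[C\subseteq M;u_2,u_1].
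\]
The sum is over subcomplexes $C$ with $M=A\oplus C$, and we identify $C=B$ and $M/C=A$.

\begin{lemma}
This defines a lax braiding on $\mc R$.
\end{lemma}

\begin{proof}
If the connecting map of $A\subseteq M$ is nonzero, the sum is empty.
Otherwise it has $q^{h(B,A)}$ terms, and \eqref{sym} gives
\[
c\,\langle A\subseteq M;u_1,u_2\rangle=v^{(HA,HB)}\cdot\bigl(\text{average over $C$ of }\langle C\subseteq M;u_2,u_1\rangle\bigr).
\]
The split filtered complex $C\subseteq M$ is equivalent to $HC\subseteq HM$.
The map $C\mapsto HC$ is an affine surjection onto the graded complements of $HA$ in $HM$, so we may average over those instead.
The result depends only on the long exact cohomology sequence.
Hence $c$ respects \eqref{rel}.

Naturality and the unit axioms are clear.
For the hexagons, take $M_1\subseteq M_2\subseteq M$.
A complement $C$ of $M_1$ in $M$ amounts to a complement $C'=C\cap M_2$ of $M_1$ in $M_2$, together with a complement $C/C'$ of $M_2/C'$ in $M/C'$.
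A complement $C$ of $M_2$ in $M$ amounts to a complement $D/M_1$ of $M_2/M_1$ in $M/M_1$, together with a complement $C$ of $M_1$ in $D$.
These bijections give the two hexagon identities, because $(A,B)$ is bilinear in graded dimensions.
\end{proof}

\subsection{The proof of Proposition~\ref{prop_H}}

Let $V_x\in\mc R$ be $R$, with trivial action, on lines of degree $x$, and zero elsewhere.
Put $V_X:=V_{x_1}\otimes\dots\otimes V_{x_n}$.
Passing to minimal complexes shows that $V_X(W)$ is free on the set $\mathrm{Fl}_X(W)$ of isomorphism classes $[M,\theta]$, where $M$ has type $X$ and $\theta:HM\cong W$.

Therefore $\Hom_{\mc R}(V_X,V_Y)$ has a basis of indicator matrices of the $GL(W)$-orbits on the sets $\mathrm{Fl}_X(W)\times\mathrm{Fl}_Y(W)$.
These orbits are the isomorphism classes of triples $(M,f,N)$.
Let such a triple act by
\begin{equation}\label{act}
[L,\theta]\longmapsto\sum_{b:L\cong M}[N,\theta\circ(f\circ Hb)^{-1}].
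\end{equation}
This is the indicator matrix of its orbit, multiplied by the order of a subgroup of $\Aut M$.
That order divides a power of $q(q-1)$, so it is a unit in $R$.
Thus $\Hom_{\mc H_m}(X,Y)=\Hom_{\mc R}(V_X,V_Y)$, and composition of the operators \eqref{act} is given by \eqref{comp}.

Now apply the product of the operators $(M',f',N')$ and $(M'',f'',N'')$ to $[L,\theta]$.
Let $L'\subseteq L$ be the member of the flag of dimension $\dim M'$.
We get a sum over pairs of isomorphisms $L'\cong M'$, $L/L'\cong M''$.
Each pair determines $\xi$, and lifts in $q^{h(M'',M')}$ ways to an isomorphism $b:L\cong M_\xi$.
For any lift and any choice of $f_\xi$, relation \eqref{rel} for $2$-filtered complexes shows that the corresponding term is
\[
v^{h(M'',M')-h(N'',N')}\,[N_\xi,\theta\circ(f_\xi\circ Hb)^{-1}].
\]
Dividing by the number of lifts gives \eqref{tensor}, and shows its independence of choices.
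So $\mc H_m$ is a full monoidal subcategory of $\mc R$, and inherits the lax braiding.

Let $m=0$ and put $\chi(A,B):=\sum_{i\geq1}(-1)^i\dim\Hom^{-i}(A,B)$.
Truncating the Hom complex in degree zero gives
\[
h(A,B)+\chi(A,B)=(HA,HB)+\chi(HA,HB).
\]
Put $\epsilon(X):=\sum_{i<j}\chi(\kk_{x_j},\kk_{x_i})$.
Haiden's composition through $Y$ is the sum in \eqref{comp} times $q^{\epsilon(Y)}$.
By \cite[Lemma 2.4]{haiden}, his monoidal product is the sum in \eqref{tensor} times $q^{-(HM'',HM')-\chi(HM'',HM')}$.
Send his triple from $X$ to $Y$ to $v^{\epsilon(X)+\epsilon(Y)}$ times ours.
This respects composition, and by the last display it respects the monoidal product.
\qed

\section{The category $\mc S_m$}\label{sec_S}

We reduce to tangles with empty source and bound their span.
Both steps adapt \cite[Section 3]{haiden}, which builds on \cite{rutherford}.
We give algebraic proofs because we also need them in $\mc H_m$ and $\mc K_m$.

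\subsection{Bending}

\begin{lemma}\label{lem_bend}
Consider a lax braided monoidal category whose objects are words, with morphisms $\rho,\lambda$ satisfying \eqref{R1} for $\sigma=c$.
Write $y=x+1$. Then
\[
U:\Hom(X,Yx)\to\Hom(yX,Y),\qquad U(g)=(1_Y\otimes\lambda)(c_{y,Y}\otimes1_x)(1_y\otimes g)
\]
is bijective, with inverse $U'(f)=(f\otimes1_x)(1_y\otimes c_{x,X})(\rho\otimes1_X)$.
\end{lemma}

\begin{proof}
In $UU'(f)$, move $f$ through $c_{y,Y}$ by naturality.
Expand $c_{y,yX}$ by the hexagon axiom and use $(1_X\otimes\lambda)c_{yx,X}=\lambda\otimes1_X$.
This leaves $f\circ(\lambda_2\sigma_1\rho_2\otimes1_X)=f$.
In $U'U(g)$, move $g$ through $c_{x,X}$, expand $c_{x,Yx}$, and use $c_{yx,Y}(\rho\otimes1_Y)=1_Y\otimes\rho$.
This leaves $(1_Y\otimes\lambda_1\sigma_2\rho_1)\circ g=g$.
\end{proof}

The lemma applies before skein relations are imposed.
Applying $U'$ shows that \eqref{S1} is equivalent to
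\begin{equation}\label{cusp}
\sigma_1\rho_2-\sigma_2\rho_1=z(\delta_{x,y+1}\rho_2-\delta_{x,y}\rho_1):\quad (x)\to(y+1,x,y).
\end{equation}
In $\mc S_m$ we have $U(\sigma\rho)=\lambda_2\sigma_1\sigma_2\rho_2=\lambda_1\rho_2=0$.
Reflection of fronts in a vertical line preserves all relations, so
\begin{equation}\label{fish}
\sigma\rho=0,\qquad\lambda\sigma=0.
\end{equation}

\subsection{Reduced fronts}

Two pairs of a ruling $p$ \emph{cross} if they interleave, and $\cross(p)$ is the number of such crossings.
If $\{i,i+1\}$ is not a pair, let $p^i$ be the ruling obtained by exchanging these two positions, together with their labels.

Call $i$ a \emph{descent} of $p$ if $\{i,i+1\}$ is a pair, or if the pairs through $i$ and $i+1$ cross.
In the second case $\cross(p^i)=\cross(p)-1$.
If $\{k<l\}$ is a shortest pair, then no pair is nested in it, so $k$ and $l-1$ are descents.

Define the \emph{reduced fronts} for $p$ recursively, starting from the empty front.
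For a descent $i$ of the first kind, take $\rho_i\Lambda$ with $\Lambda$ reduced for $p$ with that pair deleted.
For one of the second kind, take $\sigma_i\Lambda$ with $\Lambda$ reduced for $p^i$.
Every ruling has a reduced front, and each such front has $\cross(p)$ crossings.
We write $\equiv$ for equality modulo fronts with fewer crossings.

\begin{lemma}\label{lem_span}
In $\mc S_m$:
\begin{enumerate}
\item any two reduced fronts for the same ruling are congruent under $\equiv$;
\item every front with empty source is a combination of reduced fronts with no more crossings.
\end{enumerate}
Hence any choice of one reduced front per ruling spans $\Hom_{\mc S_m}(\emptyset,X)$.
\end{lemma}

\begin{proof}
(1) Induct on the number of elementary factors.
By induction the class of a reduced front depends only on the descent of its last factor.
We compare two descents $i<j$.

Suppose $j=i+1$. Then both are of the second kind.
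If $\{i,i+2\}$ is a pair, we can use the fronts $\sigma_i\rho_{i+1}\Lambda$ and $\sigma_{i+1}\rho_i\Lambda$, which are congruent by \eqref{cusp}.
Otherwise, list the positions cyclically starting from $i+3$.
Two of the pairs through $i,i+1,i+2$ cross exactly when their other ends occur in the same order as these positions.
So all three cross each other.
We can then use $\sigma_i\sigma_j\sigma_i\Lambda=\sigma_j\sigma_i\sigma_j\Lambda$.

Suppose $j\geq i+2$.
Unless $\{i,j\}$ and $\{i+1,j+1\}$ are both pairs, each descent survives the removal of the other.
We can then use two fronts which differ by commuting their last two factors.
In the remaining case a shortest pair supplies a third descent, and the cases already treated compare it with both $i$ and $j$.

(2) Induct on the number of crossings, and then on the number of factors.
For fixed numbers, treat fronts whose last factor is a $\lambda_i$ after the others.
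By induction it suffices to consider $g\Lambda$, where $g$ is a single factor at position $i$ and $\Lambda$ is reduced for a ruling $p$.

If $g=\rho_i$, or if $g=\sigma_i$ and $i$ is not a descent, then $g\Lambda$ is reduced.
If $g\in\{\sigma_i,\lambda_i\}$ and $i$ is a descent, then by (1) we may assume that $\Lambda$ ends with that descent.
Now \eqref{S1}, \eqref{S2} or \eqref{fish} simplifies $g\Lambda$.

There remains $g=\lambda_i$ with $i$ not a descent.
If there is a descent $j$ with $|j-i|\geq2$, let $\Lambda$ end with it and commute that factor past $\lambda_i$.
This gives a front treated earlier.
Otherwise a shortest pair $\{k<l\}$ has $k,l-1\in\{i-1,i+1\}$.
If $l=k+1$, then $g\Lambda\equiv\lambda_i\rho_{i\pm1}\Lambda'$ and \eqref{S3} applies.
If not, then $(k,l)=(i-1,i+2)$ and
\[
g\Lambda\equiv\lambda_i\sigma_{i+1}\sigma_i\rho_{i-1}\Lambda'=\lambda_{i+1}\rho_{i-1}\Lambda',
\]
which has fewer crossings.
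\end{proof}

\section{The functor $\Phi$}\label{sec_Phi}

We check that $\Phi$ is well defined and compute it on tangles with empty source.
Let $\delta_i$ be $1$ if the labels in positions $i,i+1$ agree, and $0$ otherwise.
We omit $\Phi$ from the notation for generators.

By \eqref{act}, the formulas of Theorem~\ref{thm_periodic} say that $\rho[0]=[P_x]$, $\lambda[P_x]=z^{-1}[0]$ and $\sigma=c$.
The definition of $\alpha$ then gives the following.
\begin{itemize}
\item $\sigma_i[M]$ is $v^{-\delta_i}$ times the sum of the flags of subcomplexes which differ from the given one exactly at $M_i$.
\item $\lambda_i[M]=0$ if $d$ vanishes on $M_{i+1}/M_{i-1}$.
\item With $P_x$ placed in positions $i,i+1$, relations \eqref{rel} and \eqref{hP} give
\begin{equation}\label{rho}
\rho_i[M]=v^{-h(P_x,M_{i-1})-h(M/M_{i-1},P_x)}[M\oplus P_x].
\end{equation}
\end{itemize}

\begin{prop}
These operators define a lax braided monoidal functor $\Phi:\mc S_m\otimes R\to\mc H_m$.
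\end{prop}

\begin{proof}
Planar isotopy is respected because $\mc H_m$ is monoidal.
The moves \eqref{R2} and \eqref{R3} follow from the naturality of $c$.
Relations \eqref{S2} and \eqref{S3} are immediate from the description above.

For \eqref{S1}, consider a complex of type $(x,y)$.
If $d\neq0$, then $x=y+1$ and the complex is $P_y$.
On it $\sigma=0$ and $z\rho\lambda=1$.
If $d=0$, then $\lambda$ vanishes on it.
The relation becomes $\sigma^2=1$ for $x\neq y$, and the Hecke relation $\sigma^2=1+z\sigma$ on the projective line for $x=y$.

For \eqref{R1}, put $r=\lambda_1\sigma_2\rho_1$ and $r'=\lambda_2\sigma_1\rho_2$.
By \eqref{R2} we have $\sigma_1\rho_2=\sigma_1^2\sigma_2\rho_1$ and $\sigma_2\rho_1=\sigma_2^2\sigma_1\rho_2$ as maps $(x)\to(y+1,x,y)$.
Expand both squares by \eqref{S1} and add the two equations.
This gives
\[
\delta_{x,y}\,\rho_1(1-r)+\delta_{x,y+1}\,\rho_2(1-r')=0.
\]
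Composing with $\lambda_1$ for $x=y$, and with $\lambda_2$ for $x=y+1$, gives $r=r'=1$.
\end{proof}

Let $M_p$ be the acyclic complex of a ruling $p$.
It has a basis $b_1,b_2,\dots$ with $db_j=b_i$ for each pair $\{i<j\}$.
By Lemma~\ref{lem_normal}, the $[M_p]$ form a basis of $\Hom_{\mc H_m}(\emptyset,X)=V_X(0)$.
With $\End$ denoting endomorphisms of flagged complexes, put
\[
e_p:=v^{-\omega(p)}[M_p],\qquad\omega(p):=\dim\End M_p-\tfrac12|X|\dim\End P_0.
\]
In this basis the generators act by the rules for counting normal rulings of Chekanov--Pushkar~\cite{cp}.

\begin{lemma}\label{lem_action}
If $p$ arises from $p'$ by inserting the pair $\{i,i+1\}$, then
\[
\rho_ie_{p'}=e_p,\qquad\lambda_ie_p=z^{-1}e_{p'},\qquad\sigma_ie_p=0.
\]
If $\{i,i+1\}$ is not a pair of $p$, then $\lambda_ie_p=0$ and
\[
\sigma_ie_p=\begin{cases}e_{p^i}&\text{if $i$ is a descent of $p$},\\ e_{p^i}+\delta_iz\,e_p&\text{otherwise.}\end{cases}
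\]
\end{lemma}

\begin{proof}
The two numbers in the exponent of \eqref{rho} are the dimensions of the spaces of filtered chain maps $P_x\to M$ and $M\to P_x$.
This gives $\rho_ie_{p'}=e_p$.
The formulas for $\lambda_i$, and $\sigma_ie_p=0$ in the first case, follow.

Suppose $\{i,i+1\}$ is not a pair.
If $\delta_i=0$, there is just one other flag.
It is obtained by exchanging $b_i$ and $b_{i+1}$, has ruling $p^i$, and has the same endomorphisms.

Let $\delta_i=1$, let $i$ be a descent, and let $j,l$ be the partners of $i,i+1$.
The other flags have $i$-th member $M_{i-1}+\kk(b_{i+1}+\varepsilon b_i)$ with $\varepsilon\in\kk$.
The substitution $b_{i+1}\mapsto b_{i+1}+\varepsilon b_i$ extends to an automorphism of $M_p$, as follows.
If $l<i<j$, fix all other basis vectors.
Otherwise $j<l$ lie on the same side of $i$, and we also send $b_l\mapsto b_l+\varepsilon b_j$.

So the other flags form a single orbit of $\Aut M_p$, an affine line, and all have ruling $p^i$.
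An automorphism of one of them fixes the original flag, which is the only one with ruling $p$ on this projective line.
Hence $\omega(p)=\omega(p^i)+1$, and
\[
\sigma_ie_p=v^{-\omega(p)-1}q\,[M_{p^i}]=e_{p^i}.
\]
The last case follows from this one by \eqref{S1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_periodic}]
Lemma~\ref{lem_bend} applies in both categories and commutes with $\Phi$.
It therefore suffices to treat $\Hom(\emptyset,X)$.
Choose a reduced front for each ruling $p$, and replace every factor $\sigma_i$ in it by $\sigma_i-\delta_iz$.
The resulting elements $\tilde e_p$ are congruent to reduced fronts, so they span by Lemma~\ref{lem_span}.
By Lemma~\ref{lem_action}, $\Phi(\tilde e_p)=e_p$, and these form a basis.
Thus $\Phi$ is bijective on morphisms.
\end{proof}

\begin{coro}\label{cor_generic}
The $\tilde e_p$ form a $\ZZ[z^{\pm1}]$-basis of $\Hom_{\mc S_m}(\emptyset,X)$.
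They do not depend on the chosen fronts, and they satisfy the formulas of Lemma~\ref{lem_action}.
\end{coro}

\begin{proof}
Apply the theorem with $R=\mathbb R$ for all prime powers $q$.
A Laurent polynomial which vanishes at every $z=q^{1/2}-q^{-1/2}$ is zero.
\end{proof}

\section{The second parameter}\label{sec_two}

Let $m\in\{1,2\}$, let $v$ be a variable, and put $t:=a^{-1}$.
By Corollary~\ref{cor_generic} we identify $\Hom_{\mc S_m}(\emptyset,X)\otimes\bA$ with $E(X)$, sending $\tilde e_p$ to $e_p$.
We use one known fact about $\mc K_m$:
\begin{quote}
$\Hom_{\mc K_m}(\emptyset,X)$ is free, of rank equal to the number of rulings of $X$.
\end{quote}
This is Turaev's basis theorem~\cite{turaev}; see also \cite[Theorem 1.2]{brundan} and \cite[Theorem 1.2]{grs}.
Indeed, rulings are all perfect matchings for $m=1$, and the matchings compatible with orientations for $m=2$.

Until Proposition~\ref{prop_verdier}, a bar denotes the mirror involution of $\mc K_m$.
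It switches all crossings and inverts $v$ and $a$.
Fishel--Grojnowski~\cite{fg} and Shen~\cite{shen} used this involution to construct canonical bases.

\subsection{Fronts and their mirror images}

Regard a front as a morphism of $\mc K_m$ through $\sigma\mapsto s$, $\rho\mapsto\cup$ and $\lambda\mapsto t\cap$.
By \eqref{K}, the moves \eqref{R1}--\eqref{R3} and the relation \eqref{S1} hold.
The other relations are replaced by
\begin{equation}\label{deformed}
\lambda\rho=z^{-1}(1-t^2)+\delta_{m,1}t,\qquad\lambda_1\rho_2=\lambda_2\rho_1=t,\qquad\sigma\rho=t\rho,\qquad\lambda\sigma=t\lambda.
\end{equation}
Let $\mc L\subset\mc K_m$ be the $\bA[t]$-linear subcategory spanned by fronts, and put $\mc L(X):=\Hom_{\mc L}(\emptyset,X)$.

\begin{lemma}\label{lem_flat}
Any choice of one reduced front per ruling is a basis of $\mc L(X)$ over $\bA[t]$, and of $\Hom_{\mc K_m}(\emptyset,X)$ over $\bA[t^{\pm1}]$.
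Moreover $\mc L/t\mc L\cong\mc S_m\otimes\bA$.
\end{lemma}

\begin{proof}
The proof of Lemma~\ref{lem_span} uses \eqref{S2}, \eqref{S3} and \eqref{fish} only to replace a front by a multiple of a simpler one.
The relations \eqref{deformed} do the same, so the chosen fronts span $\mc L(X)$.
Relation \eqref{K} eliminates $\bar s$, so they also span $\Hom_{\mc K_m}(\emptyset,X)$.
Their number is the rank of this free module, hence they are a basis.

Modulo $t$, the relations \eqref{deformed} become those of $\mc S_m$.
The resulting functor $\mc S_m\otimes\bA\to\mc L/t\mc L$ matches the bases of reduced fronts.
It is an isomorphism by Lemma~\ref{lem_bend}.
\end{proof}

The next lemma is a balancedness property in the sense of Kashiwara~\cite{kashiwara}.

\begin{lemma}\label{lem_balanced}
Reduction modulo $t$ is an isomorphism $\mc L(X)\cap\overline{\mc L(X)}\to E(X)$.
Under this identification, $\mc L(X)=E(X)[t]$ and $\Hom_{\mc K_m}(\emptyset,X)=E(X)[t^{\pm1}]$.
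Furthermore, $\bar e_p-e_p$ is a combination of $e_{p'}$ with $\cross(p')<\cross(p)$.
\end{lemma}

\begin{proof}
For each nonempty ruling $p$ choose a shortest pair $\{k<l\}$, and let $p'$ be the ruling obtained by deleting it.
Define recursively
\[
\Lambda_p:=s_{l-1}\cdots s_{k+1}\cup_k\Lambda_{p'},\qquad\Lambda'_p:=s_k\cdots s_{l-2}\cup_{l-1}\Lambda'_{p'}.
\]
No pair is nested in $\{k,l\}$, so both are reduced fronts for $p$.
The isotopy $\bar s_{j+1}\cup_j=s_j\cup_{j+1}$ shows by induction that $\overline{\Lambda_p}=\Lambda'_p$.

By Lemma~\ref{lem_flat}, the $\Lambda_p$ are therefore a basis both of $\mc L(X)$ over $\bA[t]$ and of $\overline{\mc L(X)}$ over $\bA[t^{-1}]$.
The intersection is thus their $\bA$-span, which proves the first two assertions.
The last follows from Lemma~\ref{lem_span}, since $e_p\equiv\Lambda_p\equiv\Lambda'_p$ in $E(X)$.
\end{proof}

In particular the mirror involution acts on $E(X)$.
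From now on $\sigma_i,\rho_i,\lambda_i$ denote the operators on $E$ given by Lemma~\ref{lem_action}, extended linearly in $t$.
The symbols $s_i,\cup_i,\cap_i$ denote the actions of smooth tangles.

\begin{prop}\label{prop_formulas}
We have $\cup_i=\rho_i$.
More generally, inserting $e_{p'}$ into $e_p$ at any place gives the basis vector of the combined ruling.
Formulas \eqref{cap} and \eqref{crossing} hold, with the bar denoting conjugation by the mirror involution.
Finally,
\begin{equation}\label{barsigma}
\sigma_i-\delta_iz-\bar\sigma_i\quad\text{has image in the span of the $e_p$ with $\{i,i+1\}\in p$.}
\end{equation}
\end{prop}

\begin{proof}
Cups and insertion preserve $\mc L$ and commute with the mirror involution.
So they preserve $E$, and can be computed modulo $t$, that is, in $\mc S_m$.
There the claims hold by the definition of $\tilde e_p$, because inserting one reduced front into another gives a reduced front.

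We drop the index $i$.
Since $s$ preserves $\mc L$, the operator $s-\sigma$ involves only positive powers of $t$.
Likewise $\bar s-\bar\sigma$ involves only negative powers.
If $m=2$ and the two labels agree, then $s-\bar s=z$.
This forces $s=\sigma$ and $\bar\sigma=\sigma-z$.

In all other cases \eqref{K} reads
\begin{equation}\label{skeinop}
s-\bar s-\delta_{m,1}z=-z\,\rho\,{\cap}.
\end{equation}
Its constant term in $t$ gives \eqref{barsigma}.
Its positive part gives $s=\sigma+\rho\nu$, where $\nu$ involves only positive powers of $t$.
As $\bar\rho=\rho$ and $s\rho=t\rho$, we get
\[
1=s\bar s=s(\bar\sigma+\rho\bar\nu)=\sigma\bar\sigma+\rho\nu\bar\sigma+t\rho\bar\nu.
\]
Compose with $z\lambda$, using $\lambda\sigma=0$ and $z\lambda\rho=1$:
\[
z\lambda=\nu\bar\sigma+t\bar\nu.
\]
The term $\nu\bar\sigma$ involves only positive powers of $t$, and $t\bar\nu$ involves none.
Hence $t\bar\nu=z\lambda$, that is, $\nu=-tz\bar\lambda$.
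This is \eqref{crossing}.
Substituting it and its mirror image in \eqref{skeinop}, and composing with $\lambda$, gives \eqref{cap}.
\end{proof}

\subsection{Verdier duality}

Let $\DD$ be Verdier duality on $\mc N_X$.
Let $\DD'$ be the transpose of the mirror involution, defined on $G(X)\otimes\bA$ by $\langle\DD'\phi,e\rangle=\overline{\langle\phi,\bar e\rangle}$.
We compare them by the usual induction over orbits, as in Lusztig--Vogan~\cite{lv}.

\begin{prop}\label{prop_verdier}
$\DD$ preserves $G(X)$ and agrees there with $\DD'$.
\end{prop}

\begin{proof}
Let $\mc N_{X,i}\subseteq\mc N_X$ be the closed subvariety $d_{i,i+1}=0$.
It is the union of the $O_p$ with $\{i,i+1\}\notin p$.
Both $\DD$ and $\DD'$ preserve the classes supported on it.
For $\DD'$ this holds because these classes annihilate the image of $\rho_i$, are characterized by this, and $\bar\rho_i=\rho_i$.

Let $\sigma_i^\vee$ be the transpose of $\sigma_i$.
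Let $\phi\in G(X)$ be supported on $\mc N_{X,i}$, with $\DD\phi\in G(X)$.
We claim that
\begin{equation}\label{recursion}
\DD\sigma_i^\vee\phi=(\sigma_i^\vee-\delta_iz)\DD\phi,\qquad\DD'\sigma_i^\vee\phi=(\sigma_i^\vee-\delta_iz)\DD'\phi.
\end{equation}
The second equation is the transpose of \eqref{barsigma}.

For the first, suppose $\delta_i=0$.
Exchanging two basis vectors identifies $\mc N_{X,i}$, with its group action, with the corresponding variety for the exchanged word.
This isomorphism induces $\sigma_i^\vee$ and commutes with $\DD$.

Suppose $\delta_i=1$.
Then $\mc N_{X,i}$ is stable under the parabolic subgroup $Q\supset B_X$ which preserves all members of the flag but the $i$-th.
The map $\pi:[\mc N_{X,i}/B_X]\to[\mc N_{X,i}/Q]$ is a $\mathbb P^1$-bundle, so $v^{-1}\pi^*\pi_*$ commutes with $\DD$.
By the proof of Lemma~\ref{lem_action}, each fibre consists of a point over some $O_p$, where $i$ is a descent of $p$, and an affine line over $O_{p^i}$.
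Also $\dim O_{p^i}=\dim O_p+1$.
Hence
\[
v^{-1}\pi^*\pi_*\phi_p=v^{-1}\phi_p+\phi_{p^i},\qquad v^{-1}\pi^*\pi_*\phi_{p^i}=\phi_p+v\,\phi_{p^i}.
\]
So $v^{-1}\pi^*\pi_*=\sigma_i^\vee+v^{-1}$, which proves \eqref{recursion}.

We now prove $\DD\phi_p=\DD'\phi_p\in G(X)$ for all words of length $2n$, by descending induction on $\cross(p)$.
If some $i$ is not a descent of $p$, then $\phi_p=\sigma_i^\vee\phi_{p^i}$ and $\cross(p^i)>\cross(p)$.
The claim follows from \eqref{recursion}.

If every $i$ is a descent, then no upper end of a pair is immediately followed by a lower end.
So the lower ends are $1,\dots,n$, and their partners increase.
Thus $p$ consists of the pairs $\{j,j+n\}$, and $\cross(p)=\binom n2$ is maximal.
Lemma~\ref{lem_balanced} gives $\DD'\phi_p=\phi_p$.

On the other hand, $O_p$ is cut out in $\mc N_X$ by the conditions $dM_{j+n}\subseteq M_j$ for $0\leq j\leq n$.
Indeed, an acyclic $d$ satisfying them induces an isomorphism $M/M_n\to M_n$ which matches the flags.
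So $O_p$ is closed and smooth, and $\DD\phi_p=\phi_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_two}]
Nested cups give isomorphisms $\Hom_{\mc K_m}(X,Y)\cong\Hom_{\mc K_m}(\emptyset,YX^*)$.
By Lemma~\ref{lem_balanced} the right side is $E(YX^*)[a^{\pm1}]$.
Under these isomorphisms the monoidal product of tangles becomes insertion, and composition becomes juxtaposition followed by nested caps.
Proposition~\ref{prop_formulas} computes these operations, and Proposition~\ref{prop_verdier} identifies the bar with Verdier duality.
The result is the definition of $\mc H_m(a)$.
\end{proof}

\begin{example}
Let $m=1$ and $|X|=4$.
Write $e_1,e_2,e_3$ for the basis vectors of the rulings $(12)(34)$, $(14)(23)$, $(13)(24)$.
Then $\bar e_1=e_1$, $\bar e_2=e_2$ and $\bar e_3=e_3+z(e_1+e_2)$.
By \eqref{cap}, $\cap_1$ sends these three vectors to the cup multiplied by
\[
\frac{a-a^{-1}}{z}+1,\qquad 1,\qquad a^{-1}-z,
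\]
respectively.
The first is the Kauffman value of the unknot.
The second straightens a zigzag, which vanishes in $\mc S_1$, and it comes entirely from Verdier duality.
\end{example}

\end{document}
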